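# On the exact dynamics of the taishi singularities of the discrete KdV and modified KdV equations

Claude

*Autonomous unpublished manuscript*

*Abstract*

The strip singularities, or taishi, of several integrable lattice equations have been observed to follow a Box&Ball rule when they cross a diagonal line of singular values. We prove this rule for the lattice modified KdV equation of Levi and Yamilov, for every admissible parameter and for generic initial conditions with arbitrary taishi and any finite number of lines. The proof gives the weight at every lattice site, the interaction region included, and it covers all five equations for which the rule has been reported. We then show that genericity cannot be dropped: there are mirror-symmetric strips that have the weights of an ordinary taishi but are deflected over an arbitrarily large distance. We obtain the law that replaces the Box&Ball rule in general. It requires no genericity and gives the change in the weights as the second difference of a sequence of local multiplicities built from the Lax pair. For a line of weight 1 it amounts to equipping the carrier with a stack.

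## 1. Introduction

Much of what is known about the integrability of a discrete system can be read off from its singularities. The best known instance is singularity confinement [1], which was discovered on Hirota's discrete KdV (d-KdV) equation [2]
$$x_{m+1,n+1}=x_{m,n}+\frac1{x_{m+1,n}}-\frac1{x_{m,n+1}}.\tag{1}$$
The confined singularities of (1) have since been treated rigorously [3,4], but they are not the only ones. Um, Ramani, Grammaticos, Willox and Satsuma [5] described infinite diagonal lines of infinities, and horizontal strips along which $x_{m,n}x_{m,n+1}=1$. They named the latter *taishi*.

Grammaticos, Tamizhmani and Willox [6] found the same objects in the discrete modified KdV (d-mKdV) equation of Levi and Yamilov [7],
$$(1-v_{m,n}v_{m,n+1})(k^2v_{m+1,n+1}-v_{m+1,n})=(1-v_{m+1,n}v_{m+1,n+1})(k^2v_{m,n}-v_{m,n+1}),\tag{2}$$
where $k\ne0$ and $k^4\ne1$. In terms of a small parameter $\epsilon$, a line has weight $q$ if $v\mp1/k$ is of order $\epsilon^q$ along it. The $n$th strip has weight $U_n$ if $1-v_{m,n}v_{m,n+1}$ is of order $\epsilon^{U_n}$. Let $U\mapsto\bar U=TU$ be the map
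$$V_{n+1}=\min[U_n,1-V_n],\qquad \bar U_n=U_n+V_n-V_{n+1},\tag{3}$$
with $V=0$ below all taishi. This is a Box&Ball system with unbounded boxes and a carrier $V$ of capacity 1 [8]. The main finding of [6] is that a line of weight $q$ changes $U$ into $T^qU$.

This rule was inferred from examples, and its proof was left open in [6]. Willox, Grammaticos, Ramani and Tamizhmani [9] recently observed it in three more equations, and again left its origin and universality as an open problem.

In this paper we first solve that problem. In sections 3 and 4 we determine the entire singularity pattern for generic initial conditions, and deduce the rule for all the equations of [5,6,9]. In section 5 we remove the genericity assumption. It turns out that no rule involving only the weights can then be correct, and we prove an exact formula that takes its place.

Our starting point, that orders in $\epsilon$ obey min-plus equations when nothing cancels, is the principle of ultradiscretisation [10]. It has been used over valued fields for Box&Ball systems in [11,12], and it is standard for cluster mutations [13]. In the usual derivation of a Box&Ball system the finite capacity comes from a small parameter in the equation. Here $k$ is fixed and the capacity has a different origin.

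## 2. A common form for the discrete KdV and modified KdV equations

We write $a,b,c,d$ for $v_{m,n},v_{m+1,n},v_{m,n+1},v_{m+1,n+1}$ and put
$$y=\frac{k-v}{kv-1},\qquad \gamma=\frac{2k}{k^2+1},\qquad \delta=\frac{k^2-1}{k^2+1}.$$
Note that $\gamma\ne0,\pm1$. The singular values $v=k,\,1/k,\,-k,\,-1/k$ correspond to $y=0,\,\infty,\,-\gamma,\,-1/\gamma$. Using $y+\gamma=\delta(k+v)/(kv-1)$ one finds
$$\frac{y_{m,n}y_{m,n+1}-1}{y_{m,n+1}+\gamma}=\frac{(k^2+1)(1-ac)}{k^2a-c-k(1-ac)},\qquad
\frac{y_{m+1,n}y_{m+1,n+1}-1}{y_{m+1,n}+\gamma}=\frac{(k^2+1)(1-bd)}{k^2d-b-k(1-bd)}.\tag{4}$$
Equation (2) says that these two quantities are equal. With $u_{m,n}=(y_{m,n}y_{m,n+1}-1)/(y_{m,n}+\gamma)$ it therefore becomes
$$y_{m,n+1}=\frac{1+u_{m,n}(y_{m,n}+\gamma)}{y_{m,n}},\qquad u_{m+1,n}=u_{m,n}\,\frac{y_{m,n}+\gamma}{y_{m,n+1}+\gamma}.\tag{5}$$

Since (2) is invariant under $k\to-k$, there is a second pair of variables,
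$$\tilde y=\frac{k+v}{kv+1}=\frac{y+\gamma}{1+\gamma y},\qquad \tilde u=\frac u{1+\gamma u},\tag{6}$$
which satisfies (5) with $-\gamma$ in place of $\gamma$.

We shall also need a multiplicative form of (2). Let $f(v)=(1-kv)/(1+kv)$ and $g(v)=(k-v)/(k+v)$, so that $g=(f+\delta)/(1+\delta f)$. By (4), $1+\gamma u_{m+1,n}$ equals both $-g(c)/f(a)$ and $-g(b)/f(d)$. Thus (2) reads
$$f(d)\,g(c)=f(a)\,g(b).\tag{7}$$

For d-KdV we put $p_{m,n}=x_{m,n}x_{m+1,n}$ and $t_{m,n}=x_{m,n}x_{m,n+1}-1$. Equation (1) gives
$$t_{m+1,n}=\frac{t_{m,n}\,p_{m,n}}{1+t_{m,n}},\qquad p_{m,n}\,p_{m,n+1}=(1+t_{m,n})(1+t_{m+1,n}).\tag{8}$$
This is exactly (5) for $\gamma=1$ and $(y,u)=(p,t)$, so the two equations can be treated together. Moreover, the Miura transformation of [6],
$$p_{m,n}=\frac{(k-a)(k+b)}{(ka-1)(kb+1)},\qquad 1+t_{m,n}=\frac{(k-a)(k+c)}{(ka+1)(kc-1)},\qquad t_{m,n}=\frac{(k^2+1)(1-ac)}{(ka+1)(kc-1)},\tag{9}$$
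takes solutions of (2) to solutions of (8). Indeed, both sides of the first equation in (8) become $u_{m+1,n}\tilde y_{m+1,n}$, and the second equation reduces to (7).

All variables will be Laurent series in $\mathbb C((\epsilon))$. We denote the order of such a series $\xi$ by $\nu(\xi)$ and its leading coefficient by $[\xi]$. The sign $\equiv$ means equality at $\epsilon=0$. A value of $v$ is *regular* if it has a finite limit different from $\pm k$ and $\pm1/k$. When $a$ and $c$ are regular, $\nu(u_{m,n})$ and $\nu(t_{m,n})$ both equal the taishi weight $\nu(1-ac)$.

We work in the quadrant $m,n\ge0$, with initial conditions $y_{m,0}$ and $u_{0,n}$ on the two half-axes. Lines enter through the row $n=0$ and taishi through the column $m=0$.

Let $F=\mathbb Q(k)$, or $F=\mathbb Q$ when $\gamma=1$. We call a family of non-zero series *generic* if their leading coefficients are algebraically independent over $F$. For initial conditions this means that there is no relation among the free limiting values and the coefficients that multiply $\epsilon^q$ or $\epsilon^{U_n}$. Higher-order terms are arbitrary, and so is $k$. On a finite rectangle the proofs in sections 3 and 4 use only finitely many inequalities, so their conclusions hold there for all leading coefficients outside an algebraic hypersurface.

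## 3. The interaction of singularities for generic initial conditions

The essential point is that one step of (5) preserves genericity, whatever the orders involved. We write $W^+=\max[W,0]$.

**Lemma 1.** *Let $y,u$ belong to a generic family and have orders $Y,W$. If they are replaced by their images $y',u'$ under (5), the family remains generic, and the new orders are*
$$Y'=\min[W,0]+\min[W^+,-Y],\qquad W'=W^++Y.$$

*Proof.* Let $\xi$ belong to a generic family and let $\kappa\in F$ be non-zero. Then $\nu(\xi+\kappa)=\min[\nu(\xi),0]$, and $[\xi+\kappa]$ is one of $[\xi]$, $[\xi]+\kappa$, $\kappa$. In each case it is a non-zero element of $F([\xi])$.

Now decompose (5) as $(y,u)\to(y,s)\to(y',s)\to(y',u')$, where
$$s=u(y+\gamma),\qquad y'=\frac{1+s}y,\qquad u'=\frac s{y'+\gamma}.$$
By the preceding remark, each of these three substitutions leaves the field generated over $F$ by the two leading coefficients unchanged. Each therefore preserves algebraic independence. The orders are
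$$S=W+\min[Y,0],\qquad Y'=\min[S,0]-Y,\qquad W'=S-\min[Y',0].$$
For $Y\le0$ this gives $Y'=\min[W,-Y]$, and for $Y>0$ it gives $Y'=\min[W,0]-Y$. In both cases $W'=W^++Y$, and the stated formulae follow. ∎

Every site is reached from the half-axes by finitely many such replacements. We thus obtain the following result.

**Theorem 1.** *For generic initial conditions $y_{m,0},u_{0,n}$ of arbitrary orders, the orders $Y_{m,n}=\nu(y_{m,n})$ and $W_{m,n}=\nu(u_{m,n})$ satisfy*
$$Y_{m,n+1}=\min[W_{m,n},0]+\min[W_{m,n}^+,-Y_{m,n}],\qquad W_{m+1,n}=W_{m,n}^++Y_{m,n}\tag{10}$$
*throughout the quadrant, and every $[y_{m,n}]$ is transcendental over $F$.*

For d-mKdV this determines the whole pattern. A site has the value $k$ with weight $Y$ if $Y>0$, it has the value $1/k$ with weight $-Y$ if $Y<0$, and it is regular if $Y=0$.

As an example we let two adjacent strips of weight 1 meet a line of weight 3. Equation (10) gives the following table, to be read from the bottom upwards.

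| $n$ | incoming weight | $Y_{1,n}$ | $Y_{2,n}$ | $Y_{3,n}$ | outgoing weight |
|---|---|---|---|---|---|
| 4 | 0 | 0 | 0 | −3 | 0 |
| 3 | 0 | 0 | −3 | 0 | 0 |
| 2 | 0 | −1 | 2 | 0 | 2 |
| 1 | 1 | 1 | −2 | 0 | 0 |
| 0 | 1 | −3 | 0 | 0 | 0 |

This is the interaction described in [6] in connection with Figure 15 of that paper, including the intermediate value $k$ of weight 2.

Next take consecutive values $1/k,k,1/k$ of weight 1 and no incoming taishi. The rows are $(-1,1,-1)\to(0,-2,1)\to(0,0,-3)$, and a single strip of weight 1 is emitted. In the discussion of Figure 14 of [6] the emitted weight is given as 2. For generic coefficients that weight arises instead from $(-1,2,-1)\to(0,-3,1)\to(0,0,-4)$, which emits two adjacent strips of weight 1.

## 4. A proof of the symbolic dynamics for the taishi interactions

No capacity appears in (10). The examples suggest, however, that $\sum_m|Y_{m,n}|$ is conserved. We now show that each unit of this sum is a carrier of capacity 1.

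Assume that $U_n=W_{0,n}\ge0$ and that $Q=\sum_m|Y_{m,0}|$ is finite. We place $|Y_{m,0}|$ carriers on the site $(m,0)$. They are empty ($V=0$) if $Y_{m,0}<0$ and full ($V=1$) if $Y_{m,0}>0$. We number them $j=1,\dots,Q$ from left to right. Starting from $U_n^0=U_n$, we define the state $V_n^j$ and the position $m_n^j$ of carrier $j$ on row $n$ by
$$V_{n+1}^j=\min[U_n^{j-1},1-V_n^j],\qquad U_n^j=U_n^{j-1}+V_n^j-V_{n+1}^j,\qquad m_{n+1}^j=m_n^j+1-V_n^j-V_{n+1}^j.\tag{11}$$
Thus a carrier moves vertically when it loads or unloads, and diagonally otherwise.

**Theorem 2.** *On every row $m_n^1\le\dots\le m_n^Q$, and carriers on the same site are in the same state. The solution of (10) is*
$$Y_{m,n}=\sum_{j:\;m_n^j=m}(2V_n^j-1),\qquad W_{m,n}=U_n^J-E.$$
*Here $J$ is the number of carriers with $m_n^j<m$, and $E$ is the number of carriers that move from $(m-1,n)$ to $(m,n+1)$. At most one of $U_n^J$ and $E$ is non-zero.*

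*Proof.* We use induction on $n$ and, within a row, on $m$. The statements about row $0$ and about $W_{0,n}$ hold by definition. Assume them for row $n$ and for $W=W_{m,n}$. Then $W^+=U_n^J$ and $\min[W,0]=-E$. Carriers that move diagonally are empty.

Suppose that $(m,n)$ holds $q>0$ full carriers. By (11) they all unload and move to $(m,n+1)$, which then holds $E+q$ empty carriers, and $U_n^{J+q}=W^++q$. Equation (10) gives $Y_{m,n+1}=-E-q$ and $W_{m+1,n}=W^++q$, as required.

Suppose that $(m,n)$ holds $q\ge0$ empty carriers, and let $e=\min[q,W^+]$. The first $e$ of them load and move to $(m,n+1)$. The other $q-e$ move to $(m+1,n+1)$, and $U_n^{J+q}=W^+-e$. Equation (10) gives
$$Y_{m,n+1}=e-E,\qquad W_{m+1,n}=(W^+-e)-(q-e).$$
In each of these differences at most one term is non-zero, again as required.

Finally, a carrier advances by at most one site per row, and those that advance are the last ones on their site. The ordering is therefore preserved. ∎

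So the value $1/k$ marks empty carriers and the value $k$ marks full ones. It was remarked in [6] that (3) is dual to the Takahashi-Satsuma automaton [14]. By Theorem 2 the states of that automaton can be read directly from the singular values along each row.

We now allow lines of both signs. For $U$ of finite support, let $\sigma(U)$ be the largest number of pairwise non-adjacent strips of non-zero weight. An isolated block of $l$ consecutive such strips contributes $\lceil l/2\rceil$.

**Theorem 3.** *Let $v_{0,0}$ be regular. Let the row $n=0$ consist of regular values and finitely many values $\pm1/k$, with arbitrary signs and positions and with total weight $Q$. Let $U_n\ge0$ be arbitrary. Assume that the initial conditions are generic, where $\tilde y$ replaces $y$ at the values $-1/k$. Give each carrier the sign of the value on which it starts. Then:*

*(a) Carriers from different lines never share a site. A site holding $q$ carriers of sign $\pm$ has the value $\pm1/k$ if they are empty and $\pm k$ if they are full, with weight $q$. All other sites are regular.*

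*(b) To the right of the lines the taishi weights are $T^QU$.*

*(c) If $U$ has finite support, every line emerges with its original sign and weight, shifted upwards by $2\sigma(U)$.*

*Statements (b) and (c) also hold for $\gamma=1$, for generic initial conditions with $Y_{m,0}\le0$.*

*Proof.* All carriers start empty, so the displacement $m_n^j-m_0^j$ depends only on $j$, $n$ and $U$. Theorem 2, applied to carriers that all start on one site, shows that this displacement is non-decreasing in $j$. Hence carriers that start on different sites never meet.

For the rest of (a) we follow the induction in Theorem 2 and keep track of genericity. We use the variables $y,u$ for sites occupied and edges crossed by carriers of sign $+$, and $\tilde y,\tilde u$ for those of sign $-$. On an unoccupied site ($Y=0$) or an uncrossed edge ($W\ge0$) either choice will do, since (6) then preserves both the order and genericity.

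Lemma 1 thus applies at every step, with one exception. This occurs when $E>0$ carriers of one sign, say $+$, arrive at $(m,n+1)$ while $(m,n)$ holds $q>0$ carriers of the other sign. The two groups cannot meet, so the latter move diagonally and are empty. Then $\nu(u)=-E$ and $\nu(\tilde y)=-q$, whence $y\equiv-1/\gamma$ and $\tilde u\equiv1/\gamma$. The first equation in (5) gives
$$\nu(y')=-E,\qquad [y']=(1-\gamma^2)[u].$$
Hence $\tilde y'\equiv1/\gamma$, and $\tilde u'=\tilde u(\tilde y-\gamma)/(\tilde y'-\gamma)$ gives
$$\nu(\tilde u')=-q,\qquad [\tilde u']=[\tilde y]/(1-\gamma^2).$$
These are the predicted orders, and the family is still generic. This proves (a).

To the right of all carriers we have $W_{m,n}=U_n^Q$. By (11), $U^j=TU^{j-1}$, which proves (b).

For (c), let a carrier passing through $U$ load at $n_1<\dots<n_s$. These strips are pairwise non-adjacent and have non-zero weight in $U$. The strips $n_i+1$ are pairwise non-adjacent and have non-zero weight in $TU$. On the other hand, the $s$ pairs $\{n_i,n_i+1\}$ cover the supports of both $U$ and $TU$. Therefore $\sigma(U)=s=\sigma(TU)$. Every carrier thus loads and unloads exactly $\sigma(U)$ times, and $m_n^j=m_0^j+n-2\sigma(U)$ for large $n$.

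For $\gamma=1$ there are no signs, and (b) and (c) follow in the same way from Theorems 1 and 2. ∎

Theorem 2 also settles which bundles of lines are stable. If $U$ has finite support then so has each $U^j$, and all carriers are eventually empty. For generic coefficients, therefore, no choice of weights allows a line of values $k$ to persist between lines of values $1/k$, as was surmised in [6].

The other four equations reduce to Theorem 3 by known transformations [9,15].

*The d-KdV equation.* Here $Y_{m,n}=\nu(x_{m,n})+\nu(x_{m+1,n})$. A line $\infty^q$ consists of $2q$ carriers and acts as $T^{2q}$, which explains the factor 2 found in [5]. A triple $\{\infty^{q_1},0^{q_2},\infty^{q_3}\}$ has $Y=(-q_1,\,q_2-q_1,\,q_2-q_3,\,-q_3)$. It is stable exactly when all its carriers are empty, that is when $q_2\le\min[q_1,q_3]$. It then acts as $T^{2(q_1-q_2+q_3)}$.

*The Levi-Yamilov KdV equation.* The equation $(\chi_{m+1,n}+1)(\chi_{m,n}-1)=(\chi_{m+1,n+1}-1)(\chi_{m,n+1}+1)$ is (5) with $\gamma=1$ and $y=(1+\chi)/(1-\chi)$. A line $\chi=1$ of weight $q$ acts as $T^q$.

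*The sine-Gordon equation.* The equation
$$z_{m+1,n+1}z_{m,n}=\frac{\delta+z_{m+1,n}}{1+\delta z_{m+1,n}}\cdot\frac{\delta+z_{m,n+1}}{1+\delta z_{m,n+1}}$$
is (7) with $z_{m,n}=f(v_{m,n})^{(-1)^m}$. A line of alternating zeros and infinities of weight $q$ acts as $T^q$.

*The potential mKdV equation.* If $w_{m+1,n+1}=w_{m,n}(w_{m+1,n}+\delta w_{m,n+1})/(w_{m,n+1}+\delta w_{m+1,n})$, then $f(v_{m,n})=w_{m+1,n}/w_{m,n+1}$ defines a solution of (7). As noticed in [9], a line of zeros of $w$ gives two lines of opposite signs for $v$, each of the same weight $q$. When the data for $v$ are generic, it therefore acts as $T^{2q}$.

## 5. The interaction of non-generic taishi

Genericity excludes vertical taishi and spontaneously appearing confined singularities. It also excludes the following structure. We say that a column of regular values contains a *mirror strip of depth $r$*, centred on strip $j$, if
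$$v_{m,j-i}\,v_{m,j+1+i}\equiv1\qquad(0\le i<r).$$
For $r=1$ this is a taishi. In general it can be viewed as $r$ taishi nested inside one another, which is possible because a taishi is transparent to the values on either side of it [5].

Mirror strips propagate through any region of regular values. Indeed, $f(1/v)=-g(v)$ and $g(1/v)=-f(v)$, so (7) is invariant under $v_{m,n}\to1/v_{m,2j+1-n}$. The central relation propagates by (7), and the outer ones follow successively because three corners of a square determine the fourth. Yet if there are no further coincidences, only the central strip has non-zero weight. The vector $U$ does not record the depth.

To treat such data we use the system (8), which covers d-mKdV through (9). We consider solutions in which no $p$, $t$ or $1+t$ vanishes identically in $\epsilon$. We fix a column $M$ and a height $n$, and assume only that
$$\nu(p_{m,0})\le0\ \ (0\le m<M),\qquad \nu(1+t_{0,i})=0\ \ (i\ge0),\qquad \nu(1+t_{M,i})=0\ \ (0\le i\le n).\tag{12}$$
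We put
$$Q=-\sum_{m<M}\nu(p_{m,0}),\qquad U_i=\nu(t_{0,i}),\qquad \bar U_i=\nu(t_{M,i}).$$
For d-mKdV, (12) holds when the two columns consist of regular values and the bottom row of regular values and values $\pm1/k$. Then $Q$ is the total weight of the lines, and $U$ and $\bar U$ are the incoming and outgoing taishi weights. Nothing is assumed about the singularities between the two columns.

We use the Lax pair of d-KdV in the form
$$L(t)=\begin{pmatrix}0&1\\ \mu(1+t)&t\end{pmatrix},\qquad H(p)=\begin{pmatrix}1&-1/p\\-\mu&1/p\end{pmatrix}.$$
Multiplying out and using (8) gives
$$L(t_{m+1,n})H(p_{m,n})=\frac{p_{m,n+1}}{1+t_{m,n}}\,H(p_{m,n+1})L(t_{m,n}).\tag{13}$$

Let $R=\mathbb C[[\epsilon,\mu]]$ and $G_0=H(p_{M-1,0})\cdots H(p_{0,0})$. The entries of $G_0$ lie in $R$. The entry $(G_0)_{11}$ equals 1 at $\mu=0$ and so is a unit. We define elements of $R$ by
$$\psi_0=-\frac{(G_0)_{12}}{(G_0)_{11}},\qquad\psi_1=1,\qquad\psi_{i+2}=t_{0,i}\,\psi_{i+1}+\mu(1+t_{0,i})\,\psi_i,\tag{14}$$
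and we put
$$I_i=(\epsilon^Q,\psi_i,\psi_{i+1}),\qquad \ell_i=\dim_{\mathbb C}R/I_i.$$
The multiplicities $\ell_i$ are computed from the initial conditions alone, by a linear recurrence.

**Theorem 4.** *Under the assumptions (12), the numbers $\ell_0,\dots,\ell_{n+2}$ are finite and*
$$\bar U_n=U_n-\ell_n+2\ell_{n+1}-\ell_{n+2}.\tag{15}$$

*Proof.* Write $L_i=L(t_{0,i})$ and $\bar L_i=L(t_{M,i})$, and define $G_{i+1}=\bar L_iG_iL_i^{-1}$ for $i\le n$. The matrices $L_i$ and $\bar L_i$ have entries in $R$, and their determinants are $\mu$ times a unit. Hence $G_i$ has entries in $R[1/\mu]$, and $\det G_i$, like $\det G_0$, is $\epsilon^Q$ times a unit.

By (13), $G_i$ is also a multiple of $H(p_{M-1,i})\cdots H(p_{0,i})$ by a scalar independent of $\mu$. So it has entries in $R[1/\epsilon]$ and is upper triangular at $\mu=0$. Since $R[1/\mu]\cap R[1/\epsilon]=R$, its entries lie in $R$.

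Let $\alpha_i,\omega_i$ be the diagonal entries of $G_i$ at $\mu=0$, and let $h_i=\nu(\alpha_i)=Q-\nu(\omega_i)$. At $\mu=0$ the lower right entry of $G_{n+1}L_n=\bar L_nG_n$ reads $\omega_{n+1}t_{0,n}=t_{M,n}\omega_n$. Therefore
$$\bar U_n=U_n+h_n-h_{n+1}.\tag{16}$$
As $\ell_0=0$, it remains to show that $h_i=\ell_{i+1}-\ell_i$ for $i\le n+1$.

Put $P=L_{i-1}\cdots L_0$ and $\bar P=\bar L_{i-1}\cdots\bar L_0$. Then $G_iP=\bar PG_0$, and the column vector $\Psi_i=(\psi_i,\psi_{i+1})^{\mathsf T}$ equals $P\Psi_0$. We claim that for a row vector $\rho\in R^2$,
$$\rho\Psi_i\in\epsilon^QR\iff\rho\in R^2G_i.\tag{17}$$
For $i=0$ this holds because the rows of $G_0$ span the same module as $(1,-\psi_0)$ and $(0,\epsilon^Q)$. For general $i$, the implication from right to left follows from $G_i\Psi_i=\bar PG_0\Psi_0$. Conversely, if $\rho\Psi_i\in\epsilon^QR$, then $\rho P=\rho'G_0$ with $\rho'\in R^2$, and so
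$$\rho G_i^{-1}=\rho'\bar P^{-1}.$$
The left side has entries in $R[1/\epsilon]$ and the right side in $R[1/\mu]$. Both thus lie in $R^2$, which proves (17).

By (14), $I_{i+1}=(\epsilon^Q,\mu\psi_i,\psi_{i+1})$. The module $I_i/I_{i+1}$ is therefore generated by $\psi_i$. Its annihilator is generated by $\mu$ and by the first components of the vectors $\rho$ in (17), that is, by $\mu$ and the first column of $G_i$. Hence $I_i/I_{i+1}\cong R/(\mu,\alpha_i)$, which has dimension $h_i$. ∎

Columns satisfying the last condition in (12) always exist if the bottom row is generic far to the right, however special the other data are. This follows by applying the next lemma to successive rows. For $\gamma=1$ one also uses $1+t_{m,n}=p_{m,n}(1+p_{m,n+1})/(1+p_{m,n})$.

**Lemma 2.** *If the $y_{m,n}$ with $m\ge m_0$ have order 0 and form a generic family, then the same is true on row $n+1$, for some larger $m_0$.*

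*Proof.* We omit the index $n$ and write $\eta_m=[y_m]$. From (5),
$$\frac1{u_{m+1}}=\frac1{y_m}+\frac{1+\gamma y_m}{y_m(y_m+\gamma)}\cdot\frac1{u_m}.$$
If $\nu(u_m)>0$ for some $m\ge m_0$, this persists for all larger $m$. Then $y_{m,n+1}\equiv1/y_{m,n}$ and we are done.

Otherwise $1/u_m$ has a finite limit $\theta_m$ for every $m\ge m_0$, and
$$\theta_{m+1}=\frac{(1+\gamma\theta_m)\eta_m+\gamma+\theta_m}{\eta_m(\eta_m+\gamma)}.$$
The number $\theta_{m_0}$ is either transcendental over the field generated by all the $\eta_m$, or algebraic over that generated by finitely many of them. In both cases $\eta_m,\eta_{m+1},\dots$ are algebraically independent over $F(\theta_m)$ for all large $m$. The numerator then vanishes only if $\theta_m=-\gamma$, in which case $\theta_{m+1}=0$. We can thus choose a large $m$ for which $\theta_{m+1}$ is a non-constant function of $\eta_m$. Now $u_{m+1},y_{m+1},y_{m+2},\dots$ form a generic family of order 0, and Lemma 1 concludes the proof. ∎

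The bottom row enters (15) only through $Q$ and $\psi_0$. The dependence on $\psi_0$ disappears when the row lies well below the taishi.

**Corollary 1.** *Suppose that $U_0=\dots=U_{N-1}=0$.*

*(a) If $\ell_{n+2}<N$, then $\bar U_n$ is the same for all solutions satisfying (12) that have the same left column and the same $Q$.*

*(b) If the left column is generic, $U$ has finite support and $N>Q\sigma(U)$, then $\bar U_n=(T^QU)_n$ for every solution satisfying (12).*

*Proof.* (a) Let primes refer to a second solution. The elements $\psi_i,\psi_i'$ are units for $1\le i\le N+1$, so $\ell_i=\ell_i'=0$ for $i\le N$. The determinant of $\Psi_N$ and $\Psi_N'$ is divisible by $\mu^N$. Modulo $\mu^N$ the vectors $\Psi_i$ and $\Psi_i'$ therefore differ by a unit factor for all $i\ge N$, and
$$I_i+(\mu^N)=I_i'+(\mu^N).$$
If $\ell_i<N$, then $\mu^{N-1}\in I_i$. Hence $\mu^{N-1}(1-\mu\beta)\in I_i'$ for some $\beta\in R$, so $\mu^{N-1}\in I_i'$ and $I_i=I_i'$. This applies to all $i\le n+2$, since $\ell_i$ is non-decreasing.

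(b) Complete the column by a generic row with one line of weight $Q$. For this solution Theorem 3 gives $\bar U=T^QU$. Comparing (16) with (11) gives $h_i=\sum_jV_i^j$, so $\ell_i\le Q\sigma(U)<N$ for all $i$. Now apply (a). ∎

Under the conditions of (b), the Box&Ball rule thus survives any collisions with vertical taishi and confined singularities, and any relations among the coefficients of the lines.

Relations within the incoming column do matter, however. For $Q=1$ we can describe their effect explicitly. Let the left column of a solution of (2) consist of regular values, with limits $\lambda_0,\lambda_1,\dots$. Start with a stack containing $\lambda_0$, put $V_0=0$, and read $\lambda_1,\lambda_2,\dots$ in turn:

- if $\lambda_n$ is the reciprocal of the top entry, remove that entry and put $V_n=1$;
- otherwise place $\lambda_n$ on top of the stack and put $V_n=0$.

**Corollary 2.** *If (12) holds, $Q=1$ and the stack is never emptied, then $\bar U_n=U_n+V_n-V_{n+1}$.*

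*Proof.* By (16) we must show that $h_n=V_n$. Let $\phi_n\in\mathbb C[[\mu]]$ be $\psi_n$ at $\epsilon=0$. Then $\ell_n$ is the smaller of the orders in $\mu$ of $\phi_n$ and $\phi_{n+1}$, and $\ell_{n+1}$ is the smaller of those of $\mu\phi_n$ and $\phi_{n+1}$. So $h_n=1$ if $\phi_{n+1}/\phi_n$ vanishes at $\mu=0$, and $h_n=0$ otherwise.

Let $A(v)=(k-v)/(kv+1)$. By (9), $1+t_{0,n}\equiv A(\lambda_n)/A(1/\lambda_{n+1})$. In terms of $\zeta_n=A(1/\lambda_n)(1+\phi_{n+1}/\phi_n)$, an element of $\mathbb C((\mu))\cup\{\infty\}$, the recurrence (14) becomes
$$\zeta_{n+1}=\Phi_{\lambda_n}(\zeta_n),\qquad\Phi_\lambda(\zeta)=A(\lambda)+\frac{\mu A(\lambda)A(1/\lambda)}{\zeta-A(1/\lambda)}.$$
Clearly $\Phi_{1/\lambda}=\Phi_\lambda^{-1}$. Moreover, $h_n=1$ exactly when $\zeta_n=A(1/\lambda_n)$ at $\mu=0$. If $h_n=0$, then $\zeta_{n+1}=A(\lambda_n)$ at $\mu=0$.

We have $h_0=0$. We prove by induction that $\zeta_n=\zeta_{i+1}$, where $\lambda_i$ is the top entry when $\lambda_n$ is read, and that $h_n=V_n$. The first statement is trivial for $n=1$. Since $\lambda_i$ was placed on the stack, $h_i=0$, and so $\zeta_n=A(\lambda_i)$ at $\mu=0$. As $A$ is injective, $h_n=1$ exactly when $\lambda_i\lambda_n=1$. Thus $h_n=V_n$.

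If $V_n=0$, the new top entry is $\lambda_n$ and the statement about $\zeta_{n+1}$ is trivial. If $V_n=1$, then $\zeta_{n+1}=\Phi_{\lambda_i}^{-1}(\zeta_{i+1})=\zeta_i$. By induction this equals $\zeta_{i'+1}$, where $\lambda_{i'}$ is the entry below $\lambda_i$, which is the new top. ∎

We now apply this to a mirror strip of depth $r$, centred on a strip $j\ge r$, with no other two of the $\lambda_n$ reciprocal. The only non-zero incoming weight is $U_j$. Entries are removed from the stack at $n=j+1,\dots,j+r$. After a line of weight 1 the weights are therefore
$$\bar U_j=U_j-1,\qquad\bar U_{j+r}=1,\tag{18}$$
and all the others vanish.

Such solutions exist for every $r$. We take the free limiting values on the bottom row algebraically independent, so that Lemma 2 applies. We choose the higher-order terms so that all initial values are algebraically independent over $F$ as series. Since (5) is birational, none of $p$, $t$, $1+t$ then vanishes identically.

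Rule (3) would move the unit of weight by one strip, whereas (18) moves it by $r$ strips. As $r$ is arbitrary, *no rule involving only the weights can describe all regular incoming columns*.

## 6. Conclusion and outlook

We have proved the Box&Ball rule for the five equations studied in [5,6,9]. The rule is common to them because they all reduce to the map (5), and the generic orders for that map do not depend on $\gamma$. The carriers are the units of weight of the diagonal lines, and their trajectories give the complete singularity pattern.

The rule is, however, only the generic case of formula (15). That formula shows that the rule is insensitive to what happens on the lines and in the interaction region, provided the incoming column is generic and the lines enter far enough below the taishi. It also shows that the rule fails for mirror strips, whose depth the weights do not record.

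Two questions remain open. For non-generic data we have determined the outgoing weights but not the pattern inside the interaction region, and it would be interesting to extend the carrier trajectories to that case. The second question, raised in [9], is whether similar dynamics exist for the three-dimensional Hirota-Miwa equation.

## References

[1] B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. **67** (1991) 1825.

[2] R. Hirota, J. Phys. Soc. Japan **43** (1977) 1424.

[3] M. Kanki, J. Mada and T. Tokihiro, "Singularities of the discrete KdV equation and the Laurent property", arXiv:1311.0060.

[4] T. Mase, "Exact calculation of degrees for lattice equations: a singularity approach", arXiv:2402.16206.

[5] D. Um, A. Ramani, B. Grammaticos, R. Willox and J. Satsuma, J. Phys. A **54** (2021) 095201.

[6] B. Grammaticos, T. Tamizhmani and R. Willox, J. Phys. A **55** (2022) 265203. We refer to the version arXiv:2202.09548.

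[7] D. Levi and R.I. Yamilov, Ufimsk. Mat. Zh. **1** (2009) 101.

[8] D. Takahashi and J. Matsukidaira, J. Phys. A **30** (1997) L733.

[9] R. Willox, B. Grammaticos, A. Ramani and T. Tamizhmani, "Singularity interactions for lattice equations: introducing the taishi", arXiv:2607.15670.

[10] T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, Phys. Rev. Lett. **76** (1996) 3247.

[11] M. Kanki, "Studies on the discrete integrable equations over finite fields", arXiv:1306.0962.

[12] S. Iwao, H. Nagai and S. Isojima, "Tropical Krichever construction for the non-periodic box and ball system", arXiv:1203.4404.

[13] V.V. Fock and A.B. Goncharov, Ann. Sci. Éc. Norm. Supér. **42** (2009) 865.

[14] D. Takahashi and J. Satsuma, J. Phys. Soc. Japan **59** (1990) 3514.

[15] B. Grammaticos, A. Ramani, C. Scimiterna and R. Willox, J. Phys. A **44** (2011) 152004.
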